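\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}_\mu}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\parskip=2mm
\parindent=0mm

\title[The rate in the quenched invariance principle]{On the rate in the quenched invariance principle \\ in 2d random sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the almost sure rate at which the sums of a random field along a fixed typical path of a centered 2d random walk can be approximated by a Wiener process. For Gaussian fields, and for fields generated by commuting automorphisms of a torus, an error $o(r_n)$ is possible if and only if $\sum (\ln\ln n)^4\, r_n^{-2} (\ln n)^{-3}<\infty$. For iid fields the same test holds, together with a moment condition which is also necessary. This strengthens the quenched functional CLT of Cohen and Conze. It also lowers the exponent of $\ln n$ in the strong approximation of Cs\'aki, R\'ev\'esz and Shi from $3/8$ to its optimal value $-1$.
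\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Consider a centered, square integrable, stationary random field (r.f.) $X=(X_\ell)_{\ell\in\Z^2}$ on a probability space $(E,\mu)$, and an aperiodic centered random walk (r.w.) $(Z_n)$ in $\Z^2$, with finite variance, on another space $(\Omega,\PP)$. We study the sums
$$S_n=S_n^{X}=\sum_{k=0}^{n-1}X_{Z_k(\omega)} .$$
A statement is called {\it quenched} if it holds under $\mu$ for $\PP$-a.e. $\omega$, and {\it annealed} if it holds under $\PP\times\mu$.

For an iid r.f. this is the random walk in random scenery of Kesten and Spitzer. Bolthausen \cite{Bo89} proved the annealed functional central limit theorem (FCLT), with normalization $\sqrt{n\ln n}$. Cohen and Conze \cite{CC19,CC21} proved the quenched FCLT for iid fields with a second moment and for several dependent fields, among them those generated by commuting automorphisms of a torus. (In \cite{GPS14} it is the scenery which is fixed; that is a different problem.) For the pathwise approximation by a Wiener process $W$, the best result we know of is due to Cs\'aki, R\'ev\'esz and Shi \cite{CRS01}. For the simple r.w. and an iid field of variance 1 with a moment of order $q>2$, they construct an annealed coupling such that
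$$S_n-W(\tfrac2\pi\, n\ln n)=o\bigl(\sqrt n\,(\ln n)^{3/8+\varepsilon}\bigr)\quad\text{a.s.}$$

Our purpose is to turn the quenched FCLT into a quenched almost sure invariance principle and to find its exact rate. Normalize $X$ so that its covariances sum to 1, and let $b_n$ be the expected number of self-intersections of the r.w. before time $n$. (For the simple r.w. one may take $b_n=\frac2\pi n\ln n$ instead.) Let $(r_n)$ be non-decreasing. For Gaussian fields (Theorem \ref{thmG}) and for automorphisms of a torus (Theorem \ref{thmT}), we show that a quenched coupling with $S_n-W(b_n)=o(r_n)$ a.s. exists if and only if
\begin{equation}\tag{T}\label{test}
\sum_{n\geq 3}\frac{(\ln\ln n)^4}{r_n^2\,(\ln n)^3}<\infty .
\end{equation}
When the series diverges, $\limsup |S_n-W(b_n)|/r_n=\infty$ a.s. for every coupling, even an annealed one. For instance,
$$r_n=\frac{\sqrt n\,(\ln\ln n)^{\kappa}}{\ln n}\quad\text{is possible if and only if}\quad\kappa>\frac52 .$$
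For iid fields (Theorem \ref{thmI}), the necessary and sufficient condition is \eqref{test} together with a moment condition. In particular, for $\beta>0$,
$$r_n=\sqrt n\,(\ln n)^{\frac{1-\beta}2}\quad\text{is possible if and only if}\quad \beta<3\ \text{ and }\ \Em\bigl[X_0^2(\ln^+|X_0|)^\beta\bigr]<\infty .$$
With a second moment only, we get an approximation of Strassen's type, which contains the quenched FCLT of \cite{CC19} for iid fields. We also show that another deterministic time change cannot bring the error down to $O(\sqrt n/\ln n)$, even for a bounded iid field. For such time changes we do not determine the best power of $\ln\ln n$.

The exponent $-1$ arises as follows. The covariances of the increments of $S$ differ from those of $W$ by a relative amount of about $1/\ln n$. This is square summable over the dyadic blocks of time, even if each block is cut into almost $\ln n$ pieces. At that resolution the law of $S$ is absolutely continuous with respect to that of $W$, so the increments can be made {\it equal} from some time on. Only the finer scales contribute to the error.

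Section \ref{secRW} contains the estimates on the r.w. The integral test is proved for Gaussian fields in Section \ref{secG}. Independent fields and the algebraic model are reduced to the Gaussian case in Sections \ref{secI} and \ref{secT}.

\section{\bf Summation along a r.w. and covariances}\label{secRW}

In all the models, the covariance $\gamma(\ell)=\Em(X_0X_\ell)$ will satisfy
\begin{equation}\label{cov}
\sum_\ell|\gamma(\ell)|\ln(2+|\ell|)<\infty,\qquad \sum_\ell\gamma(\ell)=1 .
\end{equation}
We keep the letter $\mu$ for the probability on any enlargement of $E$. The norm of $L^p(\PP)$ is written $\|\cdot\|_{p,\PP}$. Positive constants $c,C$ may change from line to line; once $\omega$ is fixed, they may depend on it.

\subsection{\bf Notations and classical facts}\

The r.w. starts from 0. Its steps are iid and centered, have a finite covariance matrix $\Sigma$, and their support generates $\Z^2$. Put $C_0=(\pi\sqrt{\det\Sigma})^{-1}$ and $\phi(t)=\E e^{i\langle t,Z_1\rangle}$ for $t\in[-\pi,\pi]^2$. We have (see \cite{Sp64})
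\begin{equation}\label{basic}
|1-\phi(t)|\geq c|t|^2,\qquad 1-|\phi(t)|^2\leq C|t|^2,\qquad \sup_\ell\PP(Z_k=\ell)\leq \frac C{k+1}.
\end{equation}
By the local limit theorem, for fixed $\ell$, the average of $\PP(Z_k=\ell)$ over one period of the r.w. is equivalent to $C_0/(2k)$. Hence
\begin{equation}\label{gn}
g_n:=1+2\sum_{k=1}^n\PP(Z_k=0)\sim C_0\ln n,\qquad g_{2n}-g_n\to C_0\ln2 .
\end{equation}
For an interval $J$ of integers, put
$$S_J=\sum_{k\in J}X_{Z_k},\qquad w(J,\ell)=\#\{k\in J:Z_k=\ell\},\qquad V(J)=\sum_\ell w(J,\ell)^2 .$$
We write $w_n(\ell)$ and $V_n$ when $J=[0,n[$. Then $\E V_n=\sum_{k<n}g_k=ng_n+O(n)$.

{\it The time change.} We fix a non-decreasing sequence $(b_n)$ such that
\begin{equation}\label{clock}
b_0=0,\qquad b_{n+1}-b_n=g_n+O(1),
\end{equation}
and put $b([n,n'[)=b_{n'}-b_n$. One can always take $b_n=\E V_n$. If the steps have a third moment, the error in the local limit theorem is summable, and one can take $b_n=C_0n\ln n$.

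For $F\geq0$, ordering the times and using the Markov property gives Khas'minskii's inequality:
\begin{equation}\label{khas}
\E\Bigl(\sum_{k<N}F(Z_k)\Bigr)^p\leq p!\,\Bigl(\sup_\ell\sum_{k<N}\E F(\ell+Z_k)\Bigr)^p,\qquad p=1,2,\dots
\end{equation}
Finally, for a.e. $\omega$ and for $\alpha=0,2,3,4$,
\begin{equation}\label{as}
\begin{gathered}
\sum_{\ell:\,w_n(\ell)>0}w_n(\ell)^\alpha=O\bigl(n(\ln n)^{\alpha-1}\bigr),\\
\max_\ell w_n(\ell)=O\bigl((\ln n)^2\bigr),\qquad \max_{k\leq n}|Z_k|=O(\sqrt n\ln n).
\end{gathered}
\end{equation}
The first bound is contained in the strong law of \v Cern\'y \cite{Ce07}. For the second, \eqref{khas} gives $\PP(w_n(0)>C(\ln n)^2)=O(n^{-3})$ for $C$ large, and one sums over the times of first visit. The third follows from the law of the iterated logarithm.

\subsection{\bf Intersections of the r.w.}\

For fixed $\omega$, the covariance of $S_I$ and $S_J$ is
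$$\Gamma(I,J)=\sum_{u\in I,\,v\in J}\gamma(Z_u-Z_v).$$
Let $\bar\Gamma(I,J)$ be the same sum with $|\gamma|$ in place of $\gamma$. Note that $\Gamma(J,J)\leq CV(J)$. For $\gamma=\delta_0$, estimates like the following are familiar in the study of intersection local times, as is the dyadic decomposition used for b), which goes back to Varadhan and Le Gall.

\begin{lem}\label{inter} Let $p\geq2$, and let $I,J$ be adjacent intervals, in either order, of lengths $m$ and $N$.

a) $\|\bar\Gamma(I,J)\|_{p,\PP}\leq C_p\,m\ln(2+N/m)$.

b) If $m$ is a power of 2, then $\|\Gamma(I,I)-mg_m\|_{p,\PP}\leq C_p\,m$.

c) If $N=m\to\infty$, then $\E\Gamma(I,J)/m\to C_0\ln 2$.
\end{lem}

\begin{proof} We may take $p$ an integer and, by time reversal, $I=[0,m[$, $J=[m,m+N[$. Let $\hat w(t)=\sum_{k<m}e^{i\langle t,Z_k\rangle}$. Then
$$(1-\phi(t))\,\hat w(t)=1-e^{i\langle t,Z_m\rangle}+\sum_{k<m}\bigl(e^{i\langle t,Z_{k+1}\rangle}-\phi(t)e^{i\langle t,Z_k\rangle}\bigr).$$
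The summands are martingale differences bounded by 2, with conditional variance $1-|\phi(t)|^2$. By the Burkholder--Rosenthal inequality, the right side has $L^p$-norm at most $C_p(1+\sqrt m\,|t|)$. Using this for $|t|\geq m^{-1/2}$, and $|\hat w|\leq m$ otherwise, we get
\begin{equation}\label{what}
\|\hat w(t)\|_{p,\PP}\leq C_p\min(m,\sqrt m/|t|).
\end{equation}

a) Condition on the first $m$ steps and apply \eqref{khas} to the translate by $Z_m$ of $F=|\gamma|*w_m$. By \eqref{basic}, the times $k\geq m$ contribute at most $Cm\ln(2+N/m)$ to the supremum in \eqref{khas}. By Fourier inversion, the times $k<m$ contribute at most
$$C\int|\hat w(t)|\,\Bigl|\sum_{k<m}\phi(t)^k\Bigr|\,dt\leq C\int|\hat w(t)|\min(m,|t|^{-2})\,dt .$$
By \eqref{what} and Minkowski's inequality, this has $L^p$-norm at most $C_pm$.

b) We have $\Gamma(I,I)=m\gamma(0)+2\sum_H\Gamma(H',H'')$, where $H$ runs over the dyadic subintervals of $I$ of length at least 2, and $H',H''$ are the halves of $H$. The $2^i$ terms with $|H|=2^{-i}m$ are independent. So a) and the Marcinkiewicz--Zygmund inequality give
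$$\|\Gamma(I,I)-\E\Gamma(I,I)\|_{p,\PP}\leq C_p\sum_i2^{i/2}\,2^{-i}m\leq C_pm .$$
For the mean, \eqref{what} and \eqref{cov} give
$$|\E\Gamma(I,I)-\E V_m|\leq Cm\sum_\ell|\gamma(\ell)|\int\frac{1-\cos\langle\ell,t\rangle}{|t|^2}\,dt\leq Cm\sum_\ell|\gamma(\ell)|\ln(2+|\ell|)\leq Cm .$$

c) We have $\E\Gamma(I,J)/m=\sum_\ell\gamma(\ell)\,m^{-1}\sum_{k<2m}\min(k,2m-k)\PP(Z_k=\ell)$. The factor of $\gamma(\ell)$ is uniformly bounded, and it tends to $C_0\ln2$ by the local limit theorem.
\end{proof}

\subsection{\bf The covariance operator of the increments}\

Let $B_j=[2^j,2^{j+1}[$ for $j\geq j_0$, where $j_0$ is large. For $J\subset B_j$ we have
\begin{equation}\label{bJ}
b(J)=|J|\,(g_{2^j}+O(1))\asymp j|J| .
\end{equation}
Let $N_j$ be the power of 2 in $[j^{15},2j^{15}[$. We cut $B_j$ into $N_j$ intervals of length $m_j=2^j/N_j$, called {\it cells}. Their endpoints are called {\it nodes}. We put
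$$\lambda_j=\frac{\ln j}{j},\qquad \vartheta_n=\frac{\sqrt n}{(\ln n)^{3/2}} .$$
Errors of size $o(\vartheta_n)$ will always be negligible.

Consider a Hilbert space with an orthonormal basis $(e_I)$ indexed by the cells, and norm $|\cdot|$. If $H$ is a finite union of cells, let $e_H=\sum_{I\subset H}(b(I)/b(H))^{1/2}e_I$. This is a unit vector. Define a linear map $\xi$ on finitely supported vectors by $\xi(e_I)=S_I/\sqrt{b(I)}$, so that $\xi(e_H)=S_H/\sqrt{b(H)}$. For fixed $\omega$, the covariance matrix of $\xi$ is $\Id+\Delta$, where
$$\Delta_{IJ}=\frac{\Gamma(I,J)}{\sqrt{b(I)b(J)}}-1_{I=J}.$$

\begin{prop}\label{oper} a) If $y$ is a non-random unit vector supported by the cells of $B_j$, then $\E|\Delta y|^{2p}\leq C_p\lambda_j^{2p}$ for $p=1,2,\dots$

b) For a.e. $\omega$, $\Delta$ is a bounded operator, and the norm of its restriction to the cells of $\bigcup_{j\geq j_1}B_j$ tends to 0 as $j_1\to\infty$.
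\end{prop}

\begin{proof} Let $\mathcal W_j$ be the union of the $B_i$ with $|i-j|\leq40\log_2j$.

1) {\it Cells outside $\mathcal W_j$.} For cells $I\subset B_i$, $J\subset B_{i'}$ with $i<i'$, Lemma \ref{inter} a) gives $\|\Delta_{IJ}^2\|_{p,\PP}\leq C_p\,i'^2m_i/m_{i'}$. The sum of these bounds over $I$ and $J$ is at most $C_p\,i'^{32}2^{i-i'}$. Therefore
$$F_j:=\sum_{I\subset B_j,\ J\not\subset\mathcal W_j}\Delta_{IJ}^2\quad\text{satisfies}\quad\|F_j\|_{p,\PP}\leq C_pj^{-8}.$$

2) {\it Cells inside $\mathcal W_j$.} Let $m$ be the smallest length of a cell in $\mathcal W_j$. Then $N:=|\mathcal W_j|/m\leq j^C$. Extend the r.w. to negative times and put $U_k=[km,(k+1)m[$ for $k\in\Z$. Define
$$a_{kk}=\Bigl|\frac{\Gamma(U_k,U_k)}m-g_m\Bigr|+\ln j,\qquad a_{kk'}=\frac{\bar\Gamma(U_k,U_{k'})}m\quad\text{if }0<|k-k'|\leq N,$$
and $a_{kk'}=0$ otherwise. This array is symmetric, and stationary under diagonal translations. Let $L_k=\sum_{k'}a_{kk'}$ and $Q_k=\sum_{k'}a_{kk'}L_{k'}$. By Lemma \ref{inter}, $\|L_k\|_{p,\PP}\leq C_p\ln j$. H\"older's inequality gives
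\begin{equation}\label{Qk}
\E Q_0^p\leq\E\sum_ka_{0k}L_0^{p-1}L_k^p\leq\E\sum_ka_{0k}\bigl(L_0^{2p-1}+L_k^{2p-1}\bigr)=2\,\E L_0^{2p}\leq C_p(\ln j)^{2p}.
\end{equation}
The equality holds because $\E(a_{0k}L_k^{2p-1})=\E(a_{0,-k}L_0^{2p-1})$.

Let $\tilde\Delta$ be defined like $\Delta$, with the intervals $U_k\subset\mathcal W_j$ in place of the cells. By \eqref{gn} and \eqref{bJ}, $|\tilde\Delta_{kk'}|\leq Ca_{kk'}/j$. Each cell of $\mathcal W_j$ is a union of intervals $U_k$. So the submatrix of $\Delta$ indexed by these cells is $\iota^*\tilde\Delta\iota$, where $\iota$ is the non-random isometry $e_I\mapsto\sum_{U_k\subset I}(b(U_k)/b(I))^{1/2}e_{U_k}$. By the Cauchy--Schwarz inequality, $\sum_{k'}(\sum_ka_{kk'}|z_k|)^2\leq\sum_kQ_kz_k^2$ for every $z$. Hence, for every $y$ supported by the cells of $B_j$,
\begin{equation}\label{Dy}
|\Delta y|^2\leq Cj^{-2}\sum_kQ_k\,(\iota y)_k^2+F_j|y|^2 .
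\end{equation}

3) Assertion a) follows from \eqref{Qk}, \eqref{Dy} and Minkowski's inequality. Taking $p$ large and using the Borel--Cantelli lemma, we have a.s., for $j$ large, $F_j\leq j^{-2}$ and $Q_k\leq j^{1/2}$ for all $U_k\subset\mathcal W_j$. So the restriction of $\Delta$ to the cells of $B_j$ has squared norm $O(j^{-3/2})$. These squared norms are summable, which proves b).
\end{proof}

{\it Oscillation between the nodes.} Let $I$ be a dyadic interval and $(Y_n)$ a process, with increment $Y_J$ over $J$. Suppose $\Em|Y_J|^p\leq\Phi(J)$ for the dyadic $J\subset I$, where $\Phi$ is super-additive. An initial segment of $I$ is a disjoint union of dyadic intervals of distinct lengths. Therefore, with the maximum taken over initial segments,
\begin{equation}\label{chain}
\Em\max_J|Y_J|^p\leq(1+\log_2|I|)^p\,\Phi(I).
\end{equation}

\begin{lem}\label{osc} Put $\Phi_j(J)=V(J)^2+b(J)^2+2^{j/2}|J|$. For a.e. $\omega$,
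$$\sum_j j^4\,\vartheta_{2^j}^{-4}\sum_{\text{cells }I\subset B_j}\Phi_j(I)<\infty .$$
Consequently, if a process on $B_j$ is given for each $j$, with $\Em Y_J^4\leq C\Phi_j(J)$ for $J\subset B_j$, then its largest oscillation on a cell of $B_j$ is $o(\vartheta_{2^j})$, $\mu$-a.s.
\end{lem}

\begin{proof} By Lemma \ref{inter} b) with $\gamma=\delta_0$, $\E\Phi_j(I)\leq C(jm_j)^2$. So the term of index $j$ has expectation $O(j^{12}/N_j)=O(j^{-3})$. For the second assertion, use \eqref{chain} with $p=4$.
\end{proof}

\subsection{\bf Formulation of the strong invariance principle}

\begin{definition} Let $r=(r_n)$ be a positive sequence.

The rate $r$ is {\it attained} for $X$ if, for a.e. $\omega$, there is a standard Wiener process $W$ on an enlargement of $(E,\mu)$ such that $S_n-W(b_n)=o(r_n)$, $\mu$-a.s.

The rate $r$ is {\it excluded} for $X$ if $\limsup_n|S_n-W(b_n)|/r_n=\infty$ a.s., whenever the r.w., the r.f. (independent of the r.w.) and a standard Wiener process $W$ are defined on the same space. Here $W$ may depend on both in any way.
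\end{definition}

\begin{rem}\label{transfer} A coupling which exists for a.e. $\omega$ can be chosen measurably in $\omega$. Indeed, the pairs ($\omega$, joint law) with the required properties form a Borel set, and the Jankov--von Neumann selection theorem applies. In particular an attained rate is not excluded.

Suppose that, for a.e. $\omega$, two fields $X$ and $G$ can be coupled so that $S_n^X-S_n^G=o(r_n)$ a.s. Gluing couplings along their common marginal shows that $r$ is attained (resp. excluded) for $X$ if and only if it is so for $G$. The conclusion of Theorem \ref{thmG} c) below is transferred in the same way.
\end{rem}

\section{\bf Gaussian random field}\label{secG}

\subsection{\bf A coupling lemma}\

We use Goldstein's theorem (\cite{Go79}, see also \cite[Ch.~4]{Th00}): if the laws of two real random sequences agree on the tail $\sigma$-algebra, the sequences can be coupled so that a.s. they coincide from some index on.

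When all the $t_h$ vanish, the next lemma follows from this theorem and the Feldman--H\'ajek criterion. In general we use a nonlinear shift of the Gaussian measure, in the spirit of Ramer \cite{Ra74}.

\begin{lem}\label{soft} Let $(\xi_h)_{h\geq1}$ be a centered Gaussian sequence with covariance operator $\Id+\Delta$ on $\ell^2$, where $\|\Delta\|\leq\frac12$. Let $\delta_h$ be the Euclidean norm of the $h$-th row of $\Delta$, and let $t_h\geq0$ satisfy
$$K:=\sum_{h:\,t_h=0}\delta_h^2+\sum_{h:\,t_h>0}\delta_h^6\,t_h^{-4}<\infty .$$
Then $(\xi_h)$ can be coupled with an iid $\mathcal N(0,1)$ sequence $(\eta_h)$ so that a.s. $|\xi_h-\eta_h|\leq t_h$ for all large $h$.
\end{lem}

\begin{proof} Let $B=(\Id+\Delta)^{1/2}-\Id$. Since $B^2\leq\Delta^2$, we have $\|B\|\leq\frac12$, and the $h$-th row of $B$ has norm at most $\delta_h$. Write $\xi_h=z_h+(Bz)_h$, with $(z_h)$ iid $\mathcal N(0,1)$. Put
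$$\tau_h(y)=\mathrm{sign}(y)\,(|y|-t_h)^+,\qquad \xi'_h=z_h+\tau_h((Bz)_h).$$
Then $|\xi_h-\xi_h'|\leq t_h$. We show that the law of $\xi'$ has finite relative entropy with respect to the law of $z$.

Let $B^N$ be the upper left $N\times N$ corner of $B$, and $u(z)=(\tau_h((B^Nz)_h))_{h\leq N}$ for $z\in\R^N$. The map $u$ is $\frac12$-Lipschitz, so $z\mapsto z+u(z)$ is a bi-Lipschitz bijection of $\R^N$. By a change of variables and a Gaussian integration by parts, the relative entropy of $z+u(z)$ with respect to $z$ is
$$\Em\Bigl[\tfrac12|u|^2+\langle z,u\rangle-\ln\det(\Id+Du)\Bigr]=\Em\Bigl[\tfrac12|u|^2+\mathrm{tr}\,Du-\ln\det(\Id+Du)\Bigr].$$
If $\|M\|\leq\frac12$, then $|\mathrm{tr}\,M-\ln\det(\Id+M)|\leq\sum_{k\geq2}|\mathrm{tr}\,M^k|/k\leq\sum_{h,h'}M_{hh'}^2$. So the entropy is at most
$$\sum_{h\leq N}\Em\bigl(u_h^2+|\nabla u_h|^2\bigr)\leq\sum_{h\leq N}\Em\Bigl[\bigl((B^Nz)_h^2+\delta_h^2\bigr)1_{|(B^Nz)_h|>t_h}\Bigr]\leq18K,$$
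because $(B^Nz)_h$ is centered Gaussian with variance at most $\delta_h^2$.

Complete the vector $z+u(z)$ by the coordinates $z_h$, $h>N$. As $N\to\infty$, it converges coordinatewise in probability to $\xi'$. By lower semicontinuity, the relative entropy of $\xi'$ is at most $18K$. Thus the law of $\xi'$ is absolutely continuous with respect to that of $z$. By Kolmogorov's zero--one law, the two laws agree on the tail $\sigma$-algebra. Goldstein's theorem gives $\eta$ with $\eta_h=\xi_h'$ for all large $h$.
\end{proof}

\subsection{\bf The integral test}

\begin{thm}\label{thmG} Let $X$ be a centered stationary Gaussian r.f. satisfying \eqref{cov}, and let $r$ be positive and non-decreasing.

a) If \eqref{test} holds, then $r$ is attained.

b) If \eqref{test} fails, then $r$ is excluded.

c) If $\sum r_n^{-2}(\ln n)^{-3}=\infty$, for instance if $r_n\sim\sqrt n/\ln n$, then $\limsup|S_n-Y_n|/r_n=\infty$ a.s., for every process $(Y_n)$ with independent symmetric increments and every coupling.
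\end{thm}

By monotonicity, \eqref{test} is equivalent to
\begin{equation}\label{dyad}
\sum_j j\,2^j\lambda_j^4\,r_{2^j}^{-2}<\infty,
\end{equation}
and also to the same condition with $r_{2^{j+1}}$ in place of $r_{2^j}$. In particular it implies $\vartheta_n=O(r_n)$.

\begin{proof}[Proof of a)] Put $\kappa_j=j2^j\lambda_j^2r_{2^j}^{-2}$, so that $\sum\kappa_j\lambda_j^2<\infty$. Choose $K_j>0$ with $K_j/\kappa_j\to\infty$ and $\sum K_j\lambda_j^2<\infty$.

1) {\it A Haar basis.} Let $H\subset B_j$ be a dyadic interval containing at least two cells, with halves $H',H''$. Let $h_H$ be a unit vector orthogonal to $e_H$ in the plane spanned by $e_{H'}$ and $e_{H''}$. We say that $h_H$ has level $i$ if $|H|=2^{j-i}$. The vectors $e_{B_j}$ and $h_H$ form a non-random orthonormal basis. To a vector $h$ of this basis, supported in $B_j$, we attach
$$t_h=\lambda_j\,(2^i/K_j)^{1/3}\quad\text{if $h$ has level $i$ and }2^i>K_j,$$
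and $t_h=0$ in all other cases, including $h=e_{B_j}$. By Proposition \ref{oper} a),
$$\E\Bigl[\sum_{t_h=0}|\Delta h|^2+\sum_{t_h>0}\frac{|\Delta h|^6}{t_h^4}\Bigr]\leq C\sum_j\lambda_j^2\Bigl(1+\sum_{2^i\leq K_j}2^i+\sum_{2^i>K_j}2^i\Bigl(\frac{K_j}{2^i}\Bigr)^{4/3}\Bigr).$$
The right side is at most $C\sum_j\lambda_j^2(1+K_j)<\infty$.

2) {\it The coupling.} Fix a typical $\omega$. By Proposition \ref{oper} b), there is $j_1$ such that Lemma \ref{soft} applies to the variables $\xi(h)$ coming from the blocks $B_j$, $j\geq j_1$. We get iid normal variables $\eta(h)$, and we extend $\eta$ linearly. The $\eta(e_I)$ are again iid $\mathcal N(0,1)$. So there is a Wiener process $W$ such that the increment of $W(b_n)$ over each cell $I$ of these blocks is $\sqrt{b(I)}\,\eta(e_I)$.

3) {\it The error.} Almost surely, for $j$ large, $|\xi(h)-\eta(h)|\leq t_h$ for all $h$ supported in $B_j$. Taking $h=e_{B_j}$, we see that $S_{2^j}-W(b_{2^j})$ is eventually constant.

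Let $n$ be a node in $B_j$. The increment of $S_\cdot-W(b_\cdot)$ over $[2^j,n[$ is $\xi(y)-\eta(y)$, where $y=\sum_{I\subset[2^j,n[}\sqrt{b(I)}\,e_I$. We have $|\langle y,h_H\rangle|\leq\sqrt{b(H)}$, and $\langle y,h_H\rangle=0$ unless $n$ is interior to $H$. This leaves at most one $H$ at each level. Hence
$$|\xi(y)-\eta(y)|\leq C\sum_{2^i>K_j}(j2^{j-i})^{1/2}\lambda_j\Bigl(\frac{2^i}{K_j}\Bigr)^{1/3}\leq C\lambda_j\Bigl(\frac{j2^j}{K_j}\Bigr)^{1/2}=C\Bigl(\frac{\kappa_j}{K_j}\Bigr)^{1/2}r_{2^j},$$
which is $o(r_{2^j})$. Between the nodes, Lemma \ref{osc} applies to $S_n$ and to $W(b_n)$, since the fourth moments of their increments are $3\Gamma(J,J)^2\leq CV(J)^2$ and $3b(J)^2$.
\end{proof}

\begin{proof}[Proof of b) and c)] We construct a statistic which separates $S$ from $Y$ and is insensitive to perturbations of size $O(r_n)$. In case b), put $Y_n=W(b_n)$ and $\nu_j=\lambda_j$. In case c), put $\nu_j=1/j$. With $\kappa_j=j2^j\nu_j^2r_{2^{j+1}}^{-2}$, the hypothesis reads $\sum\kappa_j\nu_j^2=\infty$ in both cases.

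1) {\it The statistic.} There are a set $\mathcal J$ of integers and powers of two $K_j\in[\sqrt j,j^2]$, $j\in\mathcal J$, such that
$$K_j=o(\kappa_j),\qquad A_N:=\sum_{j\in\mathcal J,\,j\leq N}K_j\nu_j^2\to\infty .$$
To get them, multiply $\kappa_j$ by a sequence tending to 0 slowly, take the minimum with $j^2$, round down to a power of 2, and discard the values below $\sqrt j$. Divergence is preserved, because $j^2\nu_j^2\geq1$ and $\sum\sqrt j\,\nu_j^2<\infty$.

For $j\in\mathcal J$, cut $B_j$ into $K_j$ equal intervals $H$, with halves $H',H''$. For a sequence $x=(x_n)$, let $\tilde x_H$ be its increment over $H$ divided by $\sqrt{b(H)}$. Put
$$\Psi_H(x)=\cos\tilde x_H-e^{-1/2}\ \text{ in case b)},\qquad\Psi_H(x)=\sin\tilde x_{H'}\,\sin\tilde x_{H''}\ \text{ in case c)},$$
$$F_N(x)=\frac1{A_N}\sum_{j\in\mathcal J,\,j\leq N}\nu_j\sum_{H\subset B_j}\Psi_H(x).$$
If $x_n-y_n=O(r_n)$, then
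$$\Psi_H(x)-\Psi_H(y)=O\bigl(r_{2^{j+1}}(j2^j/K_j)^{-1/2}\bigr)=O\bigl(\nu_j(K_j/\kappa_j)^{1/2}\bigr)=o(\nu_j),$$
and so $F_N(x)-F_N(y)\to0$. It is therefore enough to prove that $F_N(S)-F_N(Y)\geq c>0$ with probability tending to 1.

2) {\it Fluctuations.} The $\Psi_H(Y)$ are independent, bounded and centered. So $F_N(Y)$ has mean 0 and variance $O(1/A_N)$.

For fixed $\omega$, $F_N(S)$ is a Lipschitz function of the Gaussian vector $(\xi(e_I))$, with constant at most $(2/A_N)^{1/2}$. By the Gaussian Poincar\'e inequality, its variance under $\mu$ is at most $2\|\Id+\Delta\|/A_N$. This tends to 0 for a.e. $\omega$, by Proposition \ref{oper} b).

The variables $M_H=\Em\Psi_H(S)$ are bounded. They are independent under $\PP$, since $M_H$ depends only on the steps made during $H$. So $\Em F_N(S)$ has variance $O(1/A_N)$ under $\PP$. It remains to show that $\E M_H\geq c\nu_j$ for $H\subset B_j$ and $j$ large.

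3) {\it The mean.} In case b), \eqref{gn} gives $g_{2^j}-g_{|H|}\sim C_0\ln K_j\geq\frac12C_0\ln j$. By Lemma \ref{inter} b) and \eqref{bJ},
$$\frac{\E\Gamma(H,H)}{b(H)}=\frac{g_{|H|}+O(1)}{g_{2^j}+O(1)}\leq1-c\lambda_j .$$
Since $M_H=\exp(-\Gamma(H,H)/(2b(H)))-e^{-1/2}$, Jensen's inequality gives $\E M_H\geq c\lambda_j$.

In case c), let $v',v''$ be the variances of $\tilde S_{H'},\tilde S_{H''}$ under $\mu$, and let $q$ be their covariance. Then
$$M_H=\tfrac12\bigl(e^{-(v'+v''-2q)/2}-e^{-(v'+v''+2q)/2}\bigr)=e^{-1}q+O\bigl((v'-1)^2+(v''-1)^2+q^2\bigr),$$
with an absolute constant, since $v'+v''\pm2q\geq0$. By Lemma \ref{inter}, the remainder has expectation $O(\lambda_j^2)$, while $\E q\geq c/j$.
\end{proof}

\section{\bf Independent random field}\label{secI}

\subsection{\bf Random walk in random scenery}

\begin{thm}\label{thmI} Let $X$ be an iid r.f. with mean 0 and variance 1.

a) For a.e. $\omega$, there is a coupling with a Wiener process $W$ such that
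$$\frac{S_n-W(b_n)}{\sqrt{n\ln n\,\ln\ln n}}\to0\ \text{ a.s.},\qquad\frac{\max_{k\leq n}|S_k-W(b_k)|}{\sqrt{n\ln n}}\to0\ \text{ in probability}.$$

b) Let $\psi:[0,\infty[\,\to\,]0,\infty[$ be continuous and regularly varying at infinity with a positive index, and let $r_n=(n\ln n/\psi(\ln n))^{1/2}$. If
\begin{equation}\label{two}
\Em\bigl[X_0^2\,\psi(\ln^+|X_0|)\bigr]<\infty\qquad\text{and}\qquad\sum_j\psi(j)\Bigl(\frac{\ln j}j\Bigr)^4<\infty,
\end{equation}
then $r$ is attained. If either condition fails, then $r$ is excluded.
\end{thm}

The sequence $r$ is equivalent to a non-decreasing one, and the second condition in \eqref{two} is \eqref{test}. Since $b_n\sim C_0n\ln n$, part a) contains the quenched FCLT of \cite[Theorem 2.2]{CC19}. It also gives, with a second moment only, the law of the iterated logarithm studied in \cite{Le93,CRS01}: $\limsup S_n/(2C_0n\ln n\ln\ln n)^{1/2}=1$ a.s.

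We will use three known results.

{\it Maximal inequalities.} Let $Y_\ell$ be finitely many independent centered variables, and let $u_k(\ell)$ be non-decreasing in $k$, with $u_0=0$. Put $M=\max_{k\leq n}|\sum_\ell u_k(\ell)Y_\ell|$ and $v=\sum_\ell u_n(\ell)^2\,\Em Y_\ell^2$. Then
\begin{equation}\label{NW}
\Em M^2\leq2v,\qquad\Em M^4\leq C\Bigl(v^2+\sum_\ell u_n(\ell)^4\,\Em Y_\ell^4\Bigr).
\end{equation}
The increments in $k$ are associated, so the first bound is the inequality of Newman and Wright \cite[Theorem 2]{NW81}; association is used in the same way in \cite{Bo89,CC19}. The second follows from the first and from Hoffmann-J\o rgensen's inequality $\Em\|\sum y_i\|^4\leq C[(\Em\|\sum y_i\|)^4+\sum\Em\|y_i\|^4]$, valid for independent centered vectors in a normed space \cite[Ch.~6]{LT91}.

{\it Sakhanenko's coupling} \cite{Sa85}. Independent centered real variables $y_k$ can be coupled with independent centered Gaussian variables $y_k'$ of the same variances, so that
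\begin{equation}\label{Sak}
\Em\max_n\Bigl|\sum_{k\leq n}(y_k-y_k')\Bigr|^4\leq C\sum_k\Em y_k^4 .
\end{equation}

{\it Yurinskii's coupling for martingales} \cite[Corollary 2.2]{CMU}. Let $(M_k)$ be a finite sequence of martingale differences in $\R^d$, for a countably generated filtration $(\mathcal H_k)$. Let $\Theta$ be a non-random covariance matrix and $\Xi=\sum_k\Em(M_kM_k^t\,|\,\mathcal H_{k-1})-\Theta$. For $\eta>0$, there is on an enlarged space a vector $T$ of law $\mathcal N(0,\Theta)$, independent of $\mathcal H_0$, such that
\begin{equation}\label{Yur}
\mu\Bigl(\Bigl|\sum_kM_k-T\Bigr|>\eta\Bigr)\leq C\Bigl(\frac d{\eta^3}\sum_k\Em|M_k|^3\Bigr)^{1/3}+C\Bigl(\frac d{\eta^2}\,\Em\|\Xi\|\Bigr)^{1/3}.
\end{equation}
The constants in \eqref{NW}, \eqref{Sak} and \eqref{Yur} are absolute.

\subsection{\bf Replacement by a Gaussian scenery}

\begin{prop}\label{replace} Let $\psi\equiv1$, or let $\psi$ be as in Theorem \ref{thmI} with $\psi(t)=O(t^3)$. Assume $\Em[X_0^2\psi(\ln^+|X_0|)]<\infty$, and put $\bar r_j=(j2^j/\psi(j))^{1/2}$. For a.e. $\omega$, $X$ can be coupled with an iid $\mathcal N(0,1)$ field $G$ so that
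$$\max_{n\leq2^{j+1}}|S_n^X-S_n^G|\leq o(\bar r_j)+R_j\quad\text{a.s.},$$
where $R_j\sqrt{\psi(j)}/\bar r_j$ tends to 0 in probability and is $o(\sqrt{\ln j})$ a.s.
\end{prop}

\begin{proof} Put $c_j=\bar r_j/j$, $c_j'=c_jj^{-60}$ and $n_j=2^j/j$. Then $n_j=c_j^2\psi(j)$, $c_{j+1}/c_j\to\sqrt2$ and $\bar r_j^2\geq c\,2^jj^{-2}$. We may assume that $c_j$ increases for $j\geq j_0$. Since $\ln c_j\asymp\ln c_j'\asymp j$, the moment condition gives, by summation of geometric series,
\begin{gather}
\sum_jn_j\Bigl[\mu(|X_0|>c_j)+c_j^{-4}\,\Em\bigl(X_0^4;|X_0|\leq c_j\bigr)\Bigr]<\infty,\label{mom1}\\
\Em\bigl(X_0^2;|X_0|>c_j'\bigr)=o(1/\psi(j)).\label{mom2}
\end{gather}

1) {\it Truncation.} Let $D_j$ be the set of sites first visited during $B_j$. By \eqref{as}, $|D_j|=O(n_j)$. For $\ell\in D_j$, let $Y_\ell$ be $X_\ell1_{|X_\ell|\leq c_j}$ minus its mean. For the sites visited before time $2^{j_0}$, put $Y_\ell=0$.

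By \eqref{mom1}, a.s. only finitely many values $X_\ell$ are cut off. Together with the early sites, they contribute $O((\ln n)^2)$ to $S_n^X$. By \eqref{mom2}, the mean subtracted on $D_i$ is $o(c_i/n_i)$. By H\"older's inequality and \eqref{as}, $\sum_{\ell\in D_i}w_{2^{j+1}}(\ell)\leq Cj\,n_i^{2/3}n_j^{1/3}$. So the means contribute at most $jn_j^{1/3}\sum_{i\leq j}o(c_in_i^{-1/3})$ up to time $2^{j+1}$. This is $o(\bar r_j)$, because $c_in_i^{-1/3}$ grows geometrically. Thus $\max_{n\leq2^{j+1}}|S_n^X-S_n^Y|=o(\bar r_j)$ a.s.

2) {\it Oscillation on the cells.} By \eqref{NW} and \eqref{as}, the fourth moment of the largest oscillation of $S^Y$ on a cell of $B_j$ is at most
$$C\sum_{I\subset B_j}V(I)^2+Cj^4n_j\,\Em(X_0^4;|X_0|\leq c_j).$$
After division by $\bar r_j^4$ this is summable, by Lemma \ref{osc} and \eqref{mom1}. So the oscillation is $o(\bar r_j)$ a.s. The same holds for $S^G$, by Lemma \ref{osc}. From now on we compare $S^Y$ and $S^G$ at the nodes only.

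3) {\it Late visits.} Let $T_j=2^{j+\lceil10\log_2j\rceil}$, and put $\tilde w_n(\ell)=w_{\min(n,T_j)}(\ell)$ for $\ell\in D_j$. For the early sites put $\tilde w_n=0$. The difference $w_n-\tilde w_n$ is non-decreasing in $n$. For $n\leq2^{j+1}$, it is $O(j^2)$ and vanishes outside a set of $O(2^jj^{-10})$ sites. By \eqref{NW},
$$\Em\max_{n\leq2^{j+1}}\Bigl|\sum_\ell(w_n-\tilde w_n)(\ell)\,Y_\ell\Bigr|^2\leq C2^jj^{-6}\leq C\bar r_j^2j^{-4}.$$
So $w_n$ can be replaced by $\tilde w_n$ with an a.s. error $o(\bar r_j)$. This holds for any independent centered field with variances at most 1.

4) {\it Simple sites.} Call $\ell\in D_j$ {\it simple} if all its visits before $T_j$ take place in one cell. Let $D_j'$ be the set of the other sites of $D_j$. Order the simple sites of $D_j$ by their time of first visit. At a node $n$, the sum of $\tilde w_n(\ell)Y_\ell$ over these sites is a partial sum of the independent variables $w_{2^{j+1}}(\ell)Y_\ell$.

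Let $\sigma_\ell^2$ be the variance of $Y_\ell$. By \eqref{Sak}, there are iid $\mathcal N(0,1)$ variables $G_\ell$ on these sites such that
$$\Em\sup_{\text{nodes }n}\Bigl|\sum_{\ell\in D_j\setminus D_j'}\tilde w_n(\ell)(Y_\ell-\sigma_\ell G_\ell)\Bigr|^4\leq Cj^4n_j\,\Em(X_0^4;|X_0|\leq c_j).$$
By \eqref{mom1}, the supremum is $o(\bar r_j)$ a.s.

5) {\it The other sites carry a small part of the variance.} We claim that
\begin{equation}\label{mult}
v_j:=\sum_{\ell\in D_j'}w_{T_j}(\ell)^2\quad\text{satisfies}\quad\E v_j\leq C\,2^j(j\ln j)^{1/2}.
\end{equation}
The Markov property at the first visit to $\ell$ gives
$$\PP(\ell\in\{Z_0,\dots,Z_n\})\leq\frac C{\ln n}\sum_{k\leq2n}\PP(Z_k=\ell).$$
Hence $\E|D_j|\leq Cn_j$. The Markov property and \eqref{khas} then give $\E\sum_{\ell\in D_j}w_{T_j}(\ell)^4\leq C2^jj^3$.

Seen from the right endpoint of a cell $I\subset B_j$, the past and the future of the r.w. are independent, with the laws of $-Z$ and $Z$. So the expected number of sites visited during $I$, and again after $I$ and before $T_j$, is at most
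$$Cj^{-2}\sum_{k\leq2m_j,\ k'\leq2T_j}\PP(Z_{k+k'}=0)\leq Cm_j\,j^{-2}\ln j .$$
Thus $\E|D_j'|\leq C2^jj^{-2}\ln j$, and \eqref{mult} follows by the Cauchy--Schwarz inequality.

6) {\it Coupling on $D_j'$.} For $\ell\in D_j'$, write $Y_\ell=Y_\ell'+Y_\ell''$, where $Y_\ell'$ is $X_\ell1_{|X_\ell|\leq c_j'}$ minus its mean. By \eqref{NW} and \eqref{mult},
$$\sum_j\bar r_j^{-2}\,\E\,\Em\sup_n\Bigl|\sum_{\ell\in D_j'}\tilde w_n(\ell)Y_\ell''\Bigr|^2\leq C\sum_j\psi(j)\lambda_j^{1/2}\,\Em\bigl(X_0^2;c_j'<|X_0|\leq c_j\bigr).$$
For large $x$, the relation $c_j'<x\leq c_j$ holds for $O(\ln\ln x)$ values of $j$, all of order $\ln x$. So the right side is finite, and the contribution of $Y''$ is $o(\bar r_j)$ a.s.

Now apply \eqref{Yur}, with $\eta=c_j$ and $\Xi=0$, to the independent vectors $Y_\ell'\,(\tilde w_n(\ell))_n$, $\ell\in D_j'$, where $n$ runs over the nodes in $[2^j,T_j]$. The dimension is $d=O(j^{16})$. The sum of the third moments is $O(2^jd^{3/2}j^6c_j')$, and $2^j=O(j^4c_j^2)$. So the probability in \eqref{Yur} is $O(j^{-10/3})$, which is summable.

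For $\ell\in D_j'$, let $\sigma_\ell^2$ be the variance of $Y_\ell'$. On an enlarged space, the Gaussian vector just obtained can be written $\sum_{\ell\in D_j'}\sigma_\ell G_\ell\,(\tilde w_n(\ell))_n$, with $G_\ell$ iid $\mathcal N(0,1)$. The error is at most $c_j=o(\bar r_j)$ for large $j$, a.s.

7) {\it Conclusion.} The couplings of steps 4 and 6 concern disjoint sets of sites, and we make them independently. At the early sites we take independent $G_\ell$ and put $\sigma_\ell=0$. This defines an iid field $G$. Summing the errors over the $D_i$, $i\leq j$, and using step 3, we get $S_n^Y-S_n^{\sigma G}=o(\bar r_j)$ a.s., uniformly over the nodes $n\leq2^{j+1}$.

It remains to bound $R_j:=\max_{n\leq2^{j+1}}|S_n^{(1-\sigma)G}|$. By \eqref{mom2}, $0\leq1-\sigma_\ell\leq1-\sigma_\ell^2=o(1/\psi(i))$ on $D_i$. Treating $i<j/2$ and $i\geq j/2$ separately, we obtain
$$s_j^2:=\sum_\ell w_{2^{j+1}}(\ell)^2(1-\sigma_\ell)^2=O(j^42^{j/2})+o(\psi(j)^{-2})\,V_{2^{j+1}}=o(\bar r_j^2/\psi(j)).$$
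By \eqref{NW} and Gaussian concentration, $\mu(R_j>(\sqrt2+u)s_j)\leq e^{-u^2/2}$ for $u>0$. Both assertions on $R_j$ follow, the second with $u=2\sqrt{\ln j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}] For a), combine Proposition \ref{replace} for $\psi\equiv1$ with Theorem \ref{thmG} a) for $r_n=\sqrt n$. We turn to b).

1) {\it Reduction.} By regular variation, the second condition in \eqref{two} forces $\psi(t)=o(t^3)$. So \eqref{two} holds for $\psi$ if and only if it holds for $\min(\psi(t),(1+t)^3)$, and in that case the two functions agree for large $t$. Passing to this minimum can only increase $r$. We may therefore assume $\psi(t)=O(t^3)$. Note that $r_n\asymp\bar r_j$ on $B_j$.

If the moment condition holds, Proposition \ref{replace} gives $S_n^X-S_n^G=o(r_n)$ a.s., since $\ln j=o(\psi(j))$. We conclude by Theorem \ref{thmG} and Remark \ref{transfer}.

2) {\it Necessity of the moment condition.} Suppose that $S_n-W(b_n)=O(r_n)$ with positive probability, for some coupling. By Lemma \ref{osc} applied to $W(b_n)$, the variable
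$$N(X):=\sup_j\max_{\text{cells }I\subset B_j}|S_I^X|/\bar r_j$$
is finite with positive probability. For typical $\omega$, its finiteness does not depend on any finite number of the $X_\ell$, by \eqref{as}. So we can fix a typical $\omega$ for which $N(X)<\infty$, $\mu$-a.s.

Let $X^s$ be the difference of two independent copies of $X$, and choose $M$ with $\mu(N(X^s)>M)<\frac12$. Put $a_\ell=\sup_j\max_{I\subset B_j}w(I,\ell)/\bar r_j$. L\'evy's inequality for symmetric vectors \cite[Proposition 2.3]{LT91}, applied first to finitely many cells, gives
$$\mu\bigl(\sup_\ell a_\ell|X_\ell^s|>M\bigr)\leq2\mu(N(X^s)>M)<1 .$$
By independence,
\begin{equation}\label{fin}
\Em\,\#\{\ell:\ a_\ell|X_0^s|>M\}=\sum_\ell\mu(a_\ell|X_\ell^s|>M)<\infty .
\end{equation}

By Lemma \ref{inter} b), $\|\sum_{I\subset B_j}V(I)-2^jg_{m_j}\|_{2,\PP}\leq C2^j$. Hence a.s. $\sum_{I\subset B_j}V(I)\geq2c\,j2^j$ for large $j$, with some $c>0$. Let $\mathcal A_j$ be the set of sites visited at least $cj$ times during some cell of $B_j$. The other sites contribute at most $cj2^j$ to this sum. So, by \eqref{as},
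$$cj2^j\leq\sum_{\ell\in\mathcal A_j}w_{2^{j+1}}(\ell)^2\leq C\,|\mathcal A_j|^{1/2}(2^jj^3)^{1/2}.$$
Thus at least $c'n_j=c'c_j^2\psi(j)$ sites satisfy $a_\ell\geq c/c_j$. It follows that $\#\{\ell:a_\ell x>M\}\geq c''x^2\psi(\ln x)$ for large $x$. By \eqref{fin}, $X_0^s$ satisfies the moment condition. So does $X_0$, since $\mu(|X_0|>2x)\leq2\mu(|X_0^s|>x)$ for large $x$.
\end{proof}

\begin{rem} Suppose $\Em[X_0^2(\ln^+|X_0|)^3]<\infty$. By Proposition \ref{replace} and Theorem \ref{thmG} c), $\limsup_n n^{-1/2}(\ln n)\,|S_n-W(a_n)|=\infty$ a.s., for every deterministic non-decreasing time change $(a_n)$ and every coupling.
\end{rem}

\section{\bf Algebraic models}\label{secT}

\subsection{\bf Automorphisms of the torus}\

Let $E=\T^\rho$, with the Haar measure $\mu$. Let $A_1,A_2\in GL(\rho,\Z)$ commute, and put $A^\ell=A_1^{\ell_1}A_2^{\ell_2}$. We assume total ergodicity: for $\ell\neq0$, no eigenvalue of $A^\ell$ is a root of unity. We write $A^\ell f$ for $f\circ A^\ell$. The dual action on the frequencies $v\in\Z^\rho$ is also written $A^\ell v$. It is free on $\Z^\rho\setminus\{0\}$. There is $\tau>0$ such that
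\begin{equation}\label{DK}
c\,e^{\tau|\ell|}\,|v|^{-\rho}\leq|A^\ell v|\leq e^{C|\ell|}\,|v|,\qquad v\in\Z^\rho\setminus\{0\}.
\end{equation}
The lower bound is due to Damjanovi\'c and Katok \cite[Lemma 4.3]{DK10}.

A sum is called {\it non-degenerate} if no non-empty proper subsum vanishes. As in \cite{CC19}, we use the theorem of Evertse, Schlickewei and Schmidt \cite[Theorem 1.1]{ESS02}. For $a_i\in\C^*$, it bounds the number of non-degenerate solutions of $a_1x_1+\dots+a_kx_k=1$ in a subgroup of $(\C^*)^k$ of finite rank, in terms of $k$ and the rank only.

\begin{lem}\label{arith} a) If $h$ has its frequencies in $\{0<|v|\leq2^k\}$, $k\geq1$, then $\|\sum a_\ell A^\ell h\|_2^2\leq Ck^2\|h\|_2^2\sum a_\ell^2$ for real $a_\ell$.

b) Let $R$ be large, $0<|v|\leq R$ and $u\in[R,2R]$. Then at most $CR\ln R$ values of $\ell$ satisfy $u\leq\log_2|A^\ell v|<u+1$.

c) Let $2\leq k\leq4$ and $v_1,\dots,v_k\in\Z^\rho\setminus\{0\}$. Up to a common translation, the number of $(\ell_1,\dots,\ell_k)$ for which $\sum A^{\ell_i}v_i=0$, with a non-degenerate sum, is bounded independently of the $v_i$.
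\end{lem}

\begin{proof} a) By \eqref{DK}, an orbit has $O(k^2)$ points in the ball of radius $2^k$. So each Fourier coefficient of $\sum a_\ell A^\ell h$ is a sum of $O(k^2)$ terms $a_\ell\hat h(v)$. Apply the Cauchy--Schwarz inequality.

b) By \eqref{DK}, these $\ell$ satisfy $|\ell|\leq CR$. Write $v=\sum v_\alpha$ along the joint generalized eigenspaces in $\C^\rho$. On each of them, $A^\ell$ is a scalar $\alpha^\ell$ times a matrix which grows polynomially in $\ell$, as does its inverse. Hence
$$\log_2|A^\ell v|=\max_\alpha\bigl(\log_2|\alpha^\ell|+\log_2|v_\alpha|\bigr)+O(\ln R).$$
Since $u\geq R$ and $|v_\alpha|\leq CR$, the maximum is reached at some $\alpha$ for which the linear form $\ell\mapsto\log_2|\alpha^\ell|$ is not zero. So $\ell$ lies in one of at most $\rho$ strips of width $O(\ln R)$.

c) For $k=2$, use that the action is free. Let $k\geq3$. On the complex space spanned by the orbits of the $v_i$, there is a non-zero linear form $L$ such that $L(A^\ell v)=\alpha^\ell L(v)$ for a joint eigenvalue $\alpha$. The $L(v_i)$ are not all zero, and $\ell\mapsto\alpha^\ell$ is injective by total ergodicity.

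Given a solution, take a minimal vanishing subsum of the non-zero terms of $\sum\alpha^{\ell_i}L(v_i)$, and divide it by one of its terms. The theorem of \cite{ESS02} shows that, for some $i\neq i'$, the difference $\ell_i-\ell_{i'}$ belongs to a set of bounded cardinality determined by the $v$'s. Once $i$, $i'$ and this difference are fixed, merge the two terms into $A^{\ell_{i'}}(v_{i'}+A^{\ell_i-\ell_{i'}}v_i)$. This vector is not zero, by non-degeneracy. We obtain a non-degenerate solution with $k-1$ terms, and conclude by induction.
\end{proof}

We consider $X_\ell=A^\ell f$, where $f$ is real and centered and, for some $s>0$,
\begin{equation}\label{Sob}
\sum_v|v|^{2s}|\hat f(v)|^2<\infty .
\end{equation}
This covers H\"older functions and centered indicators of smooth domains. The FCLT of \cite{CC19} assumes instead $\sum|\hat f(v)|<\infty$; neither class contains the other.

Let $f^M$ be the part of $f$ with frequencies $|v|\leq M$. By \eqref{DK}, $A^\ell f^M$ is orthogonal to $f^M$ when $M^{\rho+1}<ce^{\tau|\ell|}$. So $\gamma(\ell)$ decays exponentially. Summing Lemma \ref{arith} a) over the dyadic ranges of $|v|$, we also get
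\begin{equation}\label{L2}
\|S_J(f^M)\|_2^2\leq CV(J),\qquad\|S_J(f-f^M)\|_2^2\leq CM^{-s}V(J),
\end{equation}
where $S_J(h)=\sum_{k\in J}A^{Z_k}h$.

\subsection{\bf Random walks and the quenched rate}

\begin{thm}\label{thmT} Let $f$ satisfy \eqref{Sob} and have a non-zero asymptotic variance, normalized by $\sum_\ell\gamma(\ell)=1$. Then all the assertions of Theorem \ref{thmG} hold for $X_\ell=A^\ell f$. In particular, a positive non-decreasing rate $r$ is attained if \eqref{test} holds, and is excluded otherwise.
\end{thm}

The proof combines a martingale approximation with the count of solutions of $S$-unit equations, as Philipp \cite{Ph94} did for the Hardy--Littlewood--P\'olya sequences. The couplings are glued as in \cite{BP79}.

\begin{proof} Let $\cG$ be an isonormal process on the real space $L^2(\T^\rho)$, that is, a linear isometry onto a space of centered Gaussian variables. The r.f. $G_\ell=\cG(A^\ell f)$ is Gaussian with covariance $\gamma$. For a fixed typical $\omega$, we will construct $\cG$ on an enlargement of $(\T^\rho,\mu)$ so that
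\begin{equation}\label{goal}
S_n^X-S_n^G=o(\vartheta_n)\quad\text{a.s.}
\end{equation}
By Remark \ref{transfer}, this is enough. Indeed, \eqref{test} implies $\vartheta_n=O(r_n)$. And if one of the two series in Theorem \ref{thmG} diverges, its dyadic form shows that it still diverges for $\max(r_n,\vartheta_n)$.

1) {\it Reduction to polynomials and to the nodes.} Let $\varepsilon>0$ be small, depending on $\rho$, and let $f_j=f^M$ with $M=2^{\varepsilon j}$. For $n\in B_j$, put $P_n=S_n(f_j)$. By \eqref{L2}, and \eqref{chain} with $p=2$,
$$\Em\max_{n\in B_j}|S_n^X-P_n|^2\leq Cj^2\,2^{-\varepsilon sj}\,V_{2^{j+1}}.$$
The same bound holds for $S_n^G-\cG P_n$. So both differences are $o(\vartheta_n)$ a.s.

A vanishing sum of four non-zero frequencies is degenerate only if it consists of two opposite pairs. Hence, for a real centered trigonometric polynomial $P$,
\begin{equation}\label{four}
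\|P\|_4^4\leq3\|P\|_2^4+{\sum}^*|\hat P(\xi_1)\hat P(\xi_2)\hat P(\xi_3)\hat P(\xi_4)|,
\end{equation}
where $\sum^*$ runs over the non-degenerate quadruples with sum 0. For $J\subset B_j$, Lemma \ref{arith} c), H\"older's inequality and \eqref{as} give
$$\|S_J(f_j)\|_4^4\leq CV(J)^2+C\Bigl(\sum_v|\hat f_j(v)|\Bigr)^4\sum_\ell w(J,\ell)^4\leq CV(J)^2+C2^{j/2}|J| .$$
Lemma \ref{osc} therefore applies to $P_n$, and also to $\cG P_n$. It remains to compare $P_n$ and $\cG P_n$ at the nodes.

2) {\it Shells of frequencies.} Let $P_n^{(i)}$ be the part of $P_n$ whose frequencies satisfy $2^i\leq\log_2|\xi|<2^{i+1}$. Let $n\in B_j$. By \eqref{as} and \eqref{DK}, $P_n^{(i)}=0$ unless $2^i\leq Cj2^{j/2}$.

The coefficients of $P_n$ are $O(j^22^{\rho\varepsilon j})$. By \eqref{DK}, $P_n-\sum_{i>j/3}P_n^{(i)}$ has $O(2^{2j/3+\rho\varepsilon j})$ frequencies, so its $L^2$-norm is $O(2^{0.4j})$. By Chebyshev's inequality, this polynomial and its image by $\cG$ are a.s. $O(2^{0.45j})$, uniformly over the nodes of $B_j$.

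Let $P^{(i)}$ be the vector formed by the $P_n^{(i)}$, for the nodes $n$ of the blocks $B_j$ with $i\leq j<3i$. Its dimension is $d=O(i^{16})$. To prove \eqref{goal}, it suffices to obtain
\begin{equation}\label{shell}
|P^{(i)}-\cG P^{(i)}|=O(2^{0.95\,i})\quad\text{a.s.},
\end{equation}
since the sum of these errors over $2^i\leq Cj2^{j/2}$ is $O(j2^{0.475j})$.

Fix a large $i$ and put $R=2^i$. We write $O^*(x)$ for $O(xR^{C\varepsilon})$, where $C$ depends only on $\rho$. The coefficients of $P^{(i)}$ are $O^*(1)$. Its frequencies are of the form $A^\ell v$, with $|v|\leq R^{3\varepsilon}$ and $|\ell|\leq CR$. By Lemma \ref{arith}:

-- for each $u$, $O^*(R)$ of these frequencies satisfy $u\leq\log_2|\xi|<u+1$;

-- they form $O^*(R^2)$ non-degenerate quadruples with sum 0.

3) {\it A martingale in each shell.} Choose integers $R=u_0<u_1<\dots<u_N=2R$ with gaps between $\sqrt R$ and $3\sqrt R$. Remove from $P^{(i)}$ the frequencies for which $\log_2|\xi|$ is within $10i$ of some $u_k$. There are $O^*(R^{3/2})$ of them. So the removed part has $L^2$-norm $O^*(R^{3/4})$, and both it and its image by $\cG$ are a.s. negligible in \eqref{shell}.

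Write the rest as $\sum_{k=1}^NQ_k$, where the frequencies of $Q_k$ satisfy $u_{k-1}<\log_2|\xi|<u_k$. Each $Q_k$ has $O^*(R^{3/2})$ frequencies. By \eqref{four}, $\Em|Q_k|^4=O^*(R^3)$. Let $\Theta_i=\sum_k\Em Q_kQ_k^t$, which is the covariance matrix of $\sum Q_k$.

For $k\neq k'$, the covariance of an entry of $Q_kQ_k^t$ and an entry of $Q_{k'}Q_{k'}^t$ is a sum over quadruples with $\xi_1+\xi_2=-(\xi_3+\xi_4)\neq0$. Here $\xi_1,\xi_2$ come from $Q_k$ and $\xi_3,\xi_4$ from $Q_{k'}$. Such quadruples are non-degenerate, so all these covariances together contribute $O^*(R^2)$. Therefore
\begin{equation}\label{qv}
\Em\Bigl\|\sum_kQ_kQ_k^t-\Theta_i\Bigr\|^2=O^*(NR^3+R^2)=O^*(R^{7/2}).
\end{equation}

Let $\mathcal F_u$ be the finite $\sigma$-algebra generated by the dyadic cubes of side $2^{-u}$. The character $\chi_\xi$ satisfies
$$|\Em(\chi_\xi|\mathcal F_u)|\leq C2^u/|\xi|,\qquad|\chi_\xi-\Em(\chi_\xi|\mathcal F_u)|\leq C2^{-u}|\xi| .$$
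Hence the martingale differences $M_k=\Em(Q_k|\mathcal F_{u_k})-\Em(Q_k|\mathcal F_{u_{k-1}})$ satisfy $\|M_k-Q_k\|_\infty=O^*(R^{-8})$. So $\Em|M_k|^4=O^*(R^3)$, and \eqref{qv} holds with $M_k$ in place of $Q_k$. It also holds with $\Em(M_kM_k^t|\mathcal F_{u_{k-1}})$ in place of $M_kM_k^t$, because the differences between the two are orthogonal and have second moments $O^*(R^3)$. In the notation of \eqref{Yur},
$$\sum_k\Em|M_k|^3=O^*(R^{11/4}),\qquad\Em\|\Xi\|=O^*(R^{7/4}).$$
Apply \eqref{Yur} with $\eta=R^{0.95}$. We get a vector $T^{(i)}$ of law $\mathcal N(0,\Theta_i)$, independent of $\mathcal F_R$, such that
$$\mu\Bigl(\Bigl|\sum_kM_k-T^{(i)}\Bigr|>R^{0.95}\Bigr)=O^*(R^{-1/30}).$$
For $\varepsilon$ small, this is summable in $i$.

4) {\it Gluing.} The sum $\sum M_k$ is $\mathcal F_{2^{i+1}}$-measurable. So we can realize $T^{(i)}$ as a function of the atom of $\mathcal F_{2^{i+1}}$ and of an auxiliary uniform variable. We take these variables independent of each other and of the point of the torus. Since $T^{(i)}$ is independent of $\mathcal F_{2^i}$, it is independent of the preceding vectors.

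Distinct shells are orthogonal. So $(T^{(i)})_i$ has the same law as the sequence of the vectors $\cG(\sum_kQ_k)$ attached to the successive shells. After a last enlargement, we can define $\cG$ so that the two sequences are equal. The Borel--Cantelli lemma then gives \eqref{shell}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP79} I. Berkes, W. Philipp, Approximation theorems for independent and weakly dependent random vectors, Ann. Probab. 7 (1979), 29--54.

\bibitem{Bo89} E. Bolthausen, A central limit theorem for two-dimensional random walks in random sceneries, Ann. Probab. 17 (1989), 108--115.

\bibitem{CMU} M. D. Cattaneo, R. P. Masini, W. G. Underwood, Yurinskii's coupling for martingales, Ann. Statist. 53 (2025); arXiv:2210.00362.

\bibitem{Ce07} J. \v Cern\'y, Moments and distribution of the local time of a two-dimensional random walk, Stochastic Process. Appl. 117 (2007), 262--270.

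\bibitem{CC19} G. Cohen, J.-P. Conze, On the quenched functional CLT in 2d random sceneries, examples, arXiv:1908.03777.

\bibitem{CC21} G. Cohen, J.-P. Conze, On the quenched functional CLT in random sceneries, arXiv:2104.12397.

\bibitem{CRS01} E. Cs\'aki, P. R\'ev\'esz, Z. Shi, A strong invariance principle for two-dimensional random walk in random scenery, Stochastic Process. Appl. 92 (2001), 181--200.

\bibitem{DK10} D. Damjanovi\'c, A. Katok, Local rigidity of partially hyperbolic actions I. KAM method and $\Z^k$ actions on the torus, Ann. of Math. 172 (2010), 1805--1858.

\bibitem{ESS02} J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, Linear equations in variables which lie in a multiplicative group, Ann. of Math. 155 (2002), 807--836.

\bibitem{Go79} S. Goldstein, Maximal coupling, Z. Wahrsch. Verw. Gebiete 46 (1979), 193--204.

\bibitem{GPS14} N. Guillotin-Plantard, J. Poisat, R. S. dos Santos, A quenched functional central limit theorem for planar random walks in random sceneries, Electron. Commun. Probab. 19 (2014), no. 3.

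\bibitem{LT91} M. Ledoux, M. Talagrand, Probability in Banach spaces, Springer, 1991.

\bibitem{Le93} T. M. Lewis, A law of the iterated logarithm for random walk in random scenery with deterministic normalizers, J. Theoret. Probab. 6 (1993), 209--230.

\bibitem{NW81} C. M. Newman, A. L. Wright, An invariance principle for certain dependent sequences, Ann. Probab. 9 (1981), 671--675.

\bibitem{Ph94} W. Philipp, Empirical distribution functions and strong approximation theorems for dependent random variables. A problem of Baker in probabilistic number theory, Trans. Amer. Math. Soc. 345 (1994), 705--727.

\bibitem{Ra74} R. Ramer, On nonlinear transformations of Gaussian measures, J. Funct. Anal. 15 (1974), 166--187.

\bibitem{Sa85} A. I. Sakhanenko, Estimates in an invariance principle (Russian), in: Limit theorems of probability theory, Trudy Inst. Mat. 5, Nauka, Novosibirsk, 1985, 27--44.

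\bibitem{Sp64} F. Spitzer, Principles of random walk, Van Nostrand, 1964.

\bibitem{Th00} H. Thorisson, Coupling, stationarity, and regeneration, Springer, 2000.

\end{thebibliography}

\end{document}
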